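# A Short Proof of an Inequality of Wang and Xia for Lower Eigenvalues of the Neumann Laplacian

Claude

*Autonomous unpublished manuscript*

**Abstract.** Wang and Xia proved that balls maximize the harmonic mean of the first $n-1$ nonzero Neumann eigenvalues among domains of given volume in $\mathbb R^n$ or $\mathbb H^n$. We give one short proof for both spaces, which includes the case of equality and yields the Euclidean stability estimate. It is Weinberger's proof for the first eigenvalue, with the Poincaré inequality replaced by a version for vector-valued maps that follows from Parseval's identity.

*Key words:* Neumann eigenvalues, harmonic mean, Szegő–Weinberger inequality, Poincaré inequality.

## 1. Introduction

Throughout, $n\ge2$, and $M$ is either $\mathbb R^n$ or the hyperbolic space $\mathbb H^n$ of curvature $-1$. On a bounded domain $\Omega\subset M$ with smooth boundary, the free membrane problem
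$$
\Delta u=-\mu u\ \text{ in }\Omega,\qquad \frac{\partial u}{\partial\nu}=0\ \text{ on }\partial\Omega
$$
has eigenvalues $0=\mu_0<\mu_1\le\mu_2\le\cdots$. Let $B_\Omega$ be a geodesic ball of volume $|\Omega|$. In $\mathbb R^n$,
$$
\mu_1(B_\Omega)=\left(\frac{\omega_n}{|\Omega|}\right)^{2/n}p_{n/2,1}^2, \tag{1.1}
$$
where $\omega_n$ is the volume of the unit ball and $p_{n/2,1}$ is the first positive zero of $(t^{1-n/2}J_{n/2}(t))'$.

The inequality $\mu_1(\Omega)\le\mu_1(B_\Omega)$ is due to Szegő [11] for simply connected plane domains and to Weinberger [13] in $\mathbb R^n$. For $\mathbb H^n$, see [2, 4, 14]. Brasco and Pratelli [3] added to the Euclidean inequality a remainder quadratic in the Fraenkel asymmetry
$$
\mathcal A(\Omega)=\inf\left\{\frac{|\Omega\triangle B|}{|\Omega|}:\ B\text{ is a ball},\ |B|=|\Omega|\right\}.
$$
Ashbaugh and Benguria [1] conjectured that in $\mathbb R^n$
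$$
\frac1{\mu_1(\Omega)}+\cdots+\frac1{\mu_n(\Omega)}\ge\frac n{\mu_1(B_\Omega)}. \tag{1.2}
$$
In 2018, Wang and Xia [12] obtained the sharp inequality with $n-1$ terms. In 2026, He, Li and Tang [7] proved (1.2), You and Zhang [15] extended it to hyperbolic space and the hemisphere, and Li and Wang [10] established its stability in $\mathbb R^n$.

We give a new proof of the results of Wang and Xia, namely Theorems 1.1, 1.2 and 2.1 of [12].

**Theorem 1.1.** *Every bounded domain $\Omega\subset\mathbb R^n$ with smooth boundary satisfies*
$$
\sum_{j=1}^{n-1}\frac1{\mu_j(\Omega)}\ge\frac{(n-1)(|\Omega|/\omega_n)^{2/n}}{p_{n/2,1}^2}.
$$
*Equality holds exactly for balls.*

**Theorem 1.2.** *Every bounded domain $\Omega\subset\mathbb H^n$ with smooth boundary satisfies*
$$
\sum_{j=1}^{n-1}\frac1{\mu_j(\Omega)}\ge\frac{n-1}{\mu_1(B_\Omega)}.
$$
*Equality holds exactly for geodesic balls.*

**Theorem 1.3.** *Every bounded domain $\Omega\subset\mathbb R^n$ with smooth boundary satisfies*
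$$
\omega_n^{2/n}p_{n/2,1}^2-\frac{(n-1)|\Omega|^{2/n}}{\sum_{j=1}^{n-1}1/\mu_j(\Omega)}\ge d(n)\,\mathcal A(\Omega)^2,\qquad d(n)=\frac{(n-1)\,\omega_n^{2/n}}{12n}.
$$
*Equality holds exactly for balls.*

The proofs in [12] and [7] both start from Weinberger's $n$ trial functions. Wang and Xia rotate them by a QR factorization, so that the $i$th is admissible for $\mu_i$. They then recombine the $n$ Rayleigh inequalities, in one way for $\mathbb R^n$ and in another for $\mathbb H^n$. He, Li and Tang use Hersch's trace principle, compare the mass and stiffness matrices with those of the ball, and apply a matrix convexity inequality.

None of these steps is needed here. We regard the trial functions as one map $\Phi$. At each point, no direction carries more than the fraction $1/(n-1)$ of $|d\Phi|^2$. By the Cauchy–Schwarz inequality, no eigenfunction then carries more than this fraction of the energy of $\Phi$. Consequently $\Phi$ satisfies the Poincaré inequality with $\mu_1$ replaced by the harmonic mean of $\mu_1,\dots,\mu_{n-1}$ (Lemma 2.2). What remains is one comparison of radial integrals, whose remainder also gives Theorem 1.3.

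Our contribution is this reduction. The map $\Phi$, its centering and the radial comparison are Weinberger's [13], and the center is found by minimization as in [6, 8]. The last step of Lemma 2.2 is the usual bathtub argument, familiar from Fan's principle [5] and the Li–Yau inequality [9]. The Euclidean case of Lemma 2.3 is proved in [12] by a similar extremum argument. The idea of deriving stability from the part of $\Omega$ outside the ball comes from [3] and is also used in [12].

## 2. A proof of Theorems 1.1 and 1.2

Put $s(t)=t$ if $M=\mathbb R^n$ and $s(t)=\sinh t$ if $M=\mathbb H^n$, so that $s'\ge1$. Let $R$ be the radius of $B_\Omega$, and set
$$
\lambda=\mu_1(B_\Omega),\qquad h_k=\frac{k}{1/\mu_1(\Omega)+\cdots+1/\mu_k(\Omega)}.
$$
Integrals over subsets of $M$ are taken with respect to volume. Both theorems follow from a single estimate.

**Theorem 2.1.** *There is a point $o\in M$ such that, with $B=B(o,R)$ and $t=\operatorname{dist}(o,\cdot)$,*
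$$
\lambda-h_{n-1}\ge\frac{D}{|\Omega|},\qquad\text{where}\quad D=(n-1)\int_{\Omega\setminus B}\left(\frac1{s(R)^2}-\frac1{s(t)^2}\right)\ge0. \tag{2.1}
$$

We use two classical facts (see [4], and also [2] for the second).

First, $L^2(\Omega)$ has an orthonormal basis of Neumann eigenfunctions $u_0,u_1,\dots$, with $u_0$ constant. If $\Phi\in H^1(\Omega;\mathbb R^m)$ and $c_j=\int_\Omega u_j\Phi\in\mathbb R^m$, then Green's formula and Parseval's identity, applied to each component, give
$$
\mu_jc_j=\int_\Omega d\Phi(\nabla u_j),\qquad \int_\Omega|\Phi|^2=\sum_{j\ge0}|c_j|^2,\qquad \int_\Omega|d\Phi|^2=\sum_{j\ge1}\mu_j|c_j|^2. \tag{2.2}
$$
Here $|d\Phi|^2=\sum_i|\nabla\Phi_i|^2$.

Second, in polar coordinates $x=\exp_o(t\xi)$ about any point $o$, with $\xi\in\mathbb S^{n-1}\subset T_oM\cong\mathbb R^n$, the metric is $dt^2+s(t)^2|d\xi|^2$. The Neumann eigenspace of $B(o,R)$ for $\lambda$ is spanned by the $n$ functions $g(t)\xi_i$, where $g$ is smooth on $[0,R]$, positive on $(0,R]$, and
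$$
g''+(n-1)\frac{s'}{s}g'+\left(\lambda-\frac{n-1}{s^2}\right)g=0,\qquad g(0)=g'(R)=0. \tag{2.3}
$$
We normalize $g(R)=1$ and extend $g$ to a $C^1$ function by setting $g(t)=1$ for $t>R$.

**Lemma 2.2.** *Let $k\ge1$ be an integer. Suppose that $\Phi\in C^1(\overline\Omega;\mathbb R^m)$ has mean zero and that $k\,|d\Phi(X)|^2\le|d\Phi|^2|X|^2$ for every tangent vector $X$. Then*
$$
h_k\int_\Omega|\Phi|^2\le\int_\Omega|d\Phi|^2.
$$

*Proof.* Put $E_j=\mu_j|c_j|^2$ and $E=\int_\Omega|d\Phi|^2=\sum_{j\ge1}E_j$. By (2.2), the hypothesis and the Cauchy–Schwarz inequality,
$$
\mu_jE_j=\left|\int_\Omega d\Phi(\nabla u_j)\right|^2\le\frac1k\left(\int_\Omega|d\Phi|\,|\nabla u_j|\right)^2\le\frac{E\mu_j}{k}.
$$
Thus $E_j\le E/k$ for all $j\ge1$. Since $c_0=0$, and since $1/\mu_j-1/\mu_k$ is nonnegative for $j\le k$ and nonpositive for $j>k$,
$$
\int_\Omega|\Phi|^2=\sum_{j\ge1}\frac{E_j}{\mu_j}
\le\frac E{\mu_k}+\sum_{j=1}^k\left(\frac1{\mu_j}-\frac1{\mu_k}\right)E_j
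\le\frac Ek\sum_{j=1}^k\frac1{\mu_j}. \tag{2.4}
$$
This is the assertion. ∎

**Lemma 2.3.** *We have $0\le g'\le g/s$ on $(0,\infty)$. In particular, $0\le g\le1$ and $g/s$ is nonincreasing.*

*Proof.* The inequalities are clear for $t\ge R$. On $(0,R)$, equation (2.3) gives
$$
(s^{n-1}g')'=s^{n-3}(n-1-\lambda s^2)\,g,
$$
which can change sign only once, from positive to negative. As $s^{n-1}g'$ vanishes at $0$ and at $R$, we get $g'\ge0$.

The function $v=g-sg'$ satisfies $v(0)=0$, $v(R)=1$ and, again by (2.3),
$$
v'=\lambda sg+(n-2)(s'-1)g'-(n-1)\frac vs .
$$
Thus $v'>0$ wherever $v<0$, so $v$ cannot have a negative minimum. Hence $v\ge0$. Finally, $s^2(g/s)'=sg'-s'g\le-v\le0$. ∎

*Proof of Theorem 2.1.* Let $\Gamma(t)=\int_0^tg(\tau)\,d\tau$. The function
$$
y\mapsto\int_\Omega\Gamma(\operatorname{dist}(y,x))\,dx
$$
is $C^1$ on $M$, because $g(0)=0$, and it tends to infinity with $y$. Let $o$ be a minimum point. In polar coordinates about $o$, define
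$$
\Phi=g(t)\,\xi\in C^1(M;\mathbb R^n).
$$
The gradient at $o$ of the minimized function is $-\int_\Omega\Phi$, so $\Phi$ has mean zero on $\Omega$.

The singular values of $d\Phi$ are $g'$ in the radial direction and $g/s$ in the $n-1$ directions orthogonal to it. By Lemma 2.3 the largest is $g/s$, so
$$
(n-1)|d\Phi(X)|^2\le(n-1)\frac{g^2}{s^2}|X|^2\le|d\Phi|^2|X|^2.
$$
Lemma 2.2 with $k=n-1$ now gives
$$
(h_{n-1}-\lambda)\int_\Omega g^2\le\int_\Omega W, \tag{2.5}
$$
where
$$
W=|d\Phi|^2-\lambda|\Phi|^2=g'^2+(n-1)\frac{g^2}{s^2}-\lambda g^2.
$$

On $B$ the components of $\Phi$ are Neumann eigenfunctions for $\lambda$, so $\int_BW=0$. Lemma 2.3 shows, term by term, that $W\ge W(R)=(n-1)s(R)^{-2}-\lambda$ on $B$. Outside $B$ we have $W=(n-1)s(t)^{-2}-\lambda$. Since $|B\setminus\Omega|=|\Omega\setminus B|$,
$$
\int_\Omega W=\int_{\Omega\setminus B}W-\int_{B\setminus\Omega}W\le\int_{\Omega\setminus B}\bigl(W-W(R)\bigr)=-D.
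$$
Together with (2.5) and $0<\int_\Omega g^2\le|\Omega|$, this proves (2.1). ∎

*Proof of Theorems 1.1 and 1.2.* In view of (1.1), both inequalities say that $h_{n-1}\le\lambda$, which follows from (2.1).

If equality holds, then $D=0$, so $|\Omega\setminus B|=|B\setminus\Omega|=0$. The open sets $\Omega$ and $B$ then have the same closure, and $\Omega=B$ because $\partial\Omega$ is smooth. Conversely, a ball has $\mu_1=\cdots=\mu_n=\lambda$. ∎

## 3. A proof of Theorem 1.3

Both sides vanish for a ball. Suppose that $\Omega$ is not a ball, take $B$ from Theorem 2.1, and put $\delta=|\Omega\setminus B|/|\Omega|$. Then $0<\delta\le1$ and $\mathcal A(\Omega)\le2\delta$.

The shell $R\le t\le R(1+\delta/2)^{1/n}$ has volume $\delta|\Omega|/2$. Hence a part of $\Omega\setminus B$ of volume at least $\delta|\Omega|/2$ lies beyond it. On that part, Bernoulli's inequality with exponent $2/n\le1$ gives
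$$
1-\frac{R^2}{t^2}>1-\left(1-\frac{\delta}{2+\delta}\right)^{2/n}\ge\frac{2\delta}{n(2+\delta)}\ge\frac{2\delta}{3n}.
$$
By (2.1),
$$
R^2(\lambda-h_{n-1})>(n-1)\cdot\frac\delta2\cdot\frac{2\delta}{3n}\ge\frac{n-1}{12n}\,\mathcal A(\Omega)^2.
$$
Multiply by $\omega_n^{2/n}$ and use $R^2\lambda=p_{n/2,1}^2$ and $\omega_n^{2/n}R^2=|\Omega|^{2/n}$. This gives the required inequality, and it is strict. ∎

## 4. A remark on the inequality with $n$ terms

The proofs of Theorems 1.1–1.3 are complete. We add that, with one more property of $g$, the same expansion gives (1.2) in both spaces. The comparison below is a scalar counterpart of the matrix comparison of He, Li and Tang [7].

Put $\sigma=s(R)^{-2}$ and $w=g-ss'g'$. On $(0,R)$, equation (2.3) gives
$$
g''=(n-1)\frac w{s^2}-\lambda g,\qquad (s^{n-1}w)'=\lambda s^ns'g-2s^ns''g'\le\lambda s^ns'g.
$$
As $g$ is nondecreasing, integration yields $w/s^2\le\lambda g/(n+1)$. At $t=R$ this reads $\sigma\le\lambda/(n+1)$. Therefore $g''\le-2\lambda g/(n+1)\le-\sigma g$, and $g'^2+\sigma g^2$ decreases on $[0,R]$ to the value $\sigma$.

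For a unit vector $e$, the function $\phi=\langle\Phi,e\rangle$ satisfies
$$
|\nabla\phi|^2+\sigma\phi^2=(g'^2+\sigma g^2)\langle\xi,e\rangle^2+\frac{g^2}{s^2}\bigl(1-\langle\xi,e\rangle^2\bigr).
$$
This is at least $\sigma$ on $B$ and at most $\sigma$ outside $B$. Its integral over $\Omega$ is therefore at most its integral over $B$, which by (2.2) means
$$
\sum_{j\ge1}(\mu_j+\sigma)\langle c_j,e\rangle^2\le L:=\frac{\lambda+\sigma}{n}\int_Bg^2.
$$
Taking $e$ parallel to $c_j$ shows that each number $(\mu_j+\sigma)|c_j|^2$ is at most $L$. Summing over an orthonormal basis of vectors $e$ shows that these numbers add up to at most $nL$.

Since $0\le g\le1$, with $g=1$ outside $B$, we have $\int_Bg^2\le\int_\Omega|\Phi|^2$. The computation (2.4), with $k=n$ and with $\mu_j+\sigma$ in place of $\mu_j$, bounds the last integral by $L\sum_{j=1}^n(\mu_j+\sigma)^{-1}$. Thus
$$
\frac1n\sum_{j=1}^n\frac1{\mu_j+\sigma}\ge\frac1{\lambda+\sigma}. \tag{4.1}
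$$
For plane domains, (4.1) is the bilinear constraint on $(\mu_1,\mu_2)$ found by Li and Wang [10]. The function $y\mapsto y/(1-\sigma y)$ is increasing and convex on $(0,1/\sigma)$, and it sends $1/(\mu+\sigma)$ to $1/\mu$. Jensen's inequality therefore turns (4.1) into (1.2).
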